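\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\step}[1]{\smallskip\textit{Step #1.}\;}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
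\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\title{On Feldvoss's conjecture on the number of simple modules\\
of a restricted Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{FSW}, J. Feldvoss, S. Siciliano and T. Weigel showed that a solvable
restricted Lie algebra $\fg$ has at most $p^{\mt(\fg)}$ simple modules with a
given $p$-character, where $\mt(\fg)$ is the largest dimension of a torus in
$\fg$. Feldvoss conjectured that this bound holds for every finite-dimensional
restricted Lie algebra. We disprove the conjecture. In characteristic $3$, a
Poisson algebra of dimension $8$ with $\mt=1$ has four simple modules with the
same $p$-character. In characteristic $2$, an algebra of dimension $27$ with
$\mt=2$ has five. We deduce that the bound fails for restricted modules, and
that it fails by a factor exponential in $\mt(\fg)$. Finally we show that in
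characteristic $3$ it fails for the Lie algebra of a connected linear algebraic
group.
\end{abstract}

\bigskip
In \cite[Theorem 3.1]{FSW}, J. Feldvoss, S. Siciliano and T. Weigel bounded the
number $\ell(\fg,\chi)$ of isomorphism classes of simple modules with
$p$-character $\chi$ of a solvable restricted Lie algebra $\fg$ over an
algebraically closed field. If $\mt(\fg)$ is the largest dimension of a torus in
$\fg$, their bound is
\[
\ell(\fg,\chi)\le p^{\mt(\fg)}. \tag{$*$}
\]
The nilpotent case is due to H. Strade (\cite{Str}) and the supersolvable case
to Feldvoss (\cite{Fe}). The introduction of \cite{FSW} records a long-standing
conjecture of Feldvoss: the inequality $(*)$ holds for \emph{every}
finite-dimensional restricted Lie algebra. For algebras of classical type it
refers to a conjecture of J. Humphreys (\cite[\S10]{Hum}).

Outside the solvable case, the Lie algebra of a simply connected semisimple group
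satisfies $(*)$ with equality when $\chi=0$. For nilpotent $\chi$ and $p$ larger
than the Coxeter number, its simple modules were counted by R. Bezrukavnikov,
I. Mirkovi\'c and D. Rumynin in terms of Springer fibres (\cite{BMR}). When
$p>\dim\fg$, Y. Shi has recently reduced the classification of simple
$\fg$-modules to the reductive case (\cite{Shi}). For algebras of Cartan type we
refer to the survey \cite{BF}.

\medskip
In this paper we show that Feldvoss's conjecture is false. Our examples are the
following.
\[
\begin{array}{c|l|c|c}
p & \fg & p^{\mt(\fg)} & \ell(\fg,\chi)\\ \hline
3 & \text{a Poisson algebra $P$ of dimension $8$} & 3 & 4\\
3 & \text{$P$ with another $p$-map, and $\chi=0$} & 9 & 11\\
3 & \text{the Lie algebra of a connected linear algebraic group} & 9 & \ge 10\\
2 & \text{a central extension $D$ of the simple algebra of type $D_4$} & 4 & 5\\
2 & \text{$D$ with another $p$-map, and $\chi=0$} & 8 & 9
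\end{array}
\]
Taking direct sums, we find that in characteristics $2$ and $3$ the bound cannot
be repaired by a constant factor, or by a factor polynomial in $\dim \fg$. We do
not decide whether $(*)$ holds when $p\ge5$, or when $\fg$ is simple or is the
Lie algebra of a reductive group.

\medskip
The algebras $P$ and $D$ are among the exceptional central extensions in small
characteristic studied by W. van der Kallen (\cite{vdK}). The same mechanism
works for both. Put $m=\mt(\fg)$. Once the centre acts by a nonzero scalar, the
$p$-th powers of certain combinations of root vectors become Artin--Schreier
polynomials $u_i^p-u_i$ in $m$ parameters. Each of their $p^m$ common zeros gives
a quotient of one and the same baby Verma module, and we prove that these
quotients are simple and pairwise non-isomorphic. So a single weight already
accounts for all the modules that $(*)$ allows. A deformation of the Steinberg
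module then provides one more.

\subsection*{Summary of the paper}
The first section contains two standard lemmas on induced modules.

In the second section we classify the simple modules of $P$ with a suitable
$p$-character. This is a short calculation, and it is enough to disprove the
conjecture.

In the third section we construct $D$ and carry out the same classification in
characteristic $2$.

In the fourth section we state the main result, and derive the statements on
restricted modules and on direct sums.

In the fifth section we pass from $P$ to the universal central extension of
$\fsl_3$, which is the Lie algebra of an algebraic group.

The toral ranks that we need are computed in the appendix.

\subsection*{Notation}
The ground field $k$ is algebraically closed of characteristic $p>0$. All Lie
algebras and modules are finite-dimensional. We use the following facts from
\cite[Chapters 2 and 5]{SF}.

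A \emph{torus} is an abelian restricted Lie algebra with a basis of elements
satisfying $t^{[p]}=t$. If $(x_i)$ is a basis of a Lie algebra and
$(\ad x_i)^p=\ad y_i$ for all $i$, there is a unique $p$-map with
$x_i^{[p]}=y_i$. A module has \emph{$p$-character} $\chi\in\fg^*$ if
$x^p-x^{[p]}$ acts as the scalar $\chi(x)^p$ for all $x\in\fg$; it suffices to
check this on a spanning set. These are the modules over the reduced enveloping
algebra $u_\chi(\fg)$. The ordered monomials in a basis of $\fg$ with exponents
less than $p$ form a basis of $u_\chi(\fg)$, and we call them \emph{PBW
monomials}.

We also use the simplicity of the \emph{Steinberg module}
(\cite[II.3.18]{Jan}). Let $G$ be semisimple and simply connected, and let $\rho$
be the sum of the fundamental weights. Then the $u_0(\Lie G)$-module induced from
the weight $-(p-1)\rho$ of the negative Borel subalgebra is simple. On the Lie
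algebra this weight coincides with $\rho$.

\section{Two lemmas on induced modules}

The first lemma is the usual highest weight argument.

\begin{lemma}\label{lem:hw}
Let $\fg=\fn^-\oplus\ft\oplus\fn^+$, where $\ft$ is a torus and $\fn^\pm$ are
$p$-nilpotent restricted subalgebras normalized by $\ft$. Suppose that
$\chi(\fn^\pm)=0$. Then the simple $u_\chi(\fg)$-modules correspond bijectively
to the $p^{\dim\ft}$ characters $\mu$ of $u_\chi(\ft)$. An element $t\in\ft$ that
is central in $\fg$ acts as $\mu(t)$ on the module attached to $\mu$.
\end{lemma}

\begin{proof}
Every simple module contains a $\ft$-eigenvector killed by $\fn^-$, so it is a
quotient of the module induced from some character $\mu$ of $\fn^-\oplus\ft$.
This induced module is free of rank one over the local algebra $u_0(\fn^+)$.
Hence it has a unique simple quotient $S$. The space $S/\fn^+S$ is
one-dimensional of weight $\mu$, so $S$ determines $\mu$.
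\end{proof}

In the next two sections $\fg$ has a central element $z$ with $z^{[p]}=0$ and
$\chi(z)=1$. Then $(z-1)^p=0$ in $u_\chi(\fg)$, so $u_\chi(\fg)$ has the same
simple modules as
\[
A=u_\chi(\fg)/(z-1).
\]
Let $\fa$ be a subalgebra such that $z\notin\fa$ and $\fa\oplus kz$ is
restricted. Let $V$ be an $\fa$-module which has $p$-character
$\chi|_{\fa\oplus kz}$ when we let $z$ act as $1$. We write
\[
\Ind_\fa V=u_\chi(\fg)\otimes_{u_\chi(\fa\oplus kz)}V .
\]
This is an $A$-module, and $\Ind_\fa$ is exact. A basis is obtained by applying
the PBW monomials in a complement of $\fa\oplus kz$ to a basis of $V$.

The second lemma is a degeneration argument; a similar one is in
\cite[\S4]{FSW}.

\begin{lemma}\label{lem:deg}
Suppose that $\fg$ is $\ZZ$-graded and that $z$ is homogeneous of positive
degree. Suppose that $z$ extends to a homogeneous basis $z,x_1,\dots,x_n$ with
$x_i^{[p]}\in\fg_{p\deg x_i}$, and that $\chi$ vanishes on $\fb=\fg_{\le0}$. Let
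$k_\lambda$ be a one-dimensional restricted $\fb$-module killed by $\fg_{<0}$. If
$u_0(\fg/kz)\otimes_{u_0(\fb)}k_\lambda$ is simple, then so is
$\Ind_\fb k_\lambda$.
\end{lemma}

\begin{proof}
The algebra $A$ is defined by the relations $x_ix_j-x_jx_i=[x_i,x_j]$ and
$x_i^p=x_i^{[p]}+\chi(x_i)^p$, in which $z$ is replaced by $1$. Each differs by a
scalar from the corresponding homogeneous relation of $u_0(\fg/kz)$, and this
scalar is zero unless the relation has positive degree.

Let $v$ be the generator of $Z=\Ind_\fb k_\lambda$, and let $Z_m$ be the span of
the vectors $x_{i_1}\cdots x_{i_r}v$ of total degree at most $m$. Rewriting such
a vector in the PBW basis never increases the degree. So $Z_m$ is spanned by the
PBW basis vectors of degree at most $m$. The space
$\gr Z=\bigoplus_m Z_m/Z_{m-1}$ is therefore a $u_0(\fg/kz)$-module, isomorphic
to $u_0(\fg/kz)\otimes_{u_0(\fb)}k_\lambda$. A submodule of $Z$ gives a submodule
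of $\gr Z$ of the same dimension, and the lemma follows.
\end{proof}

\section{The Poisson algebra in characteristic three}\label{sec:three}

Let $p=3$. In any associative $k$-algebra we have
\begin{equation}\label{eq:cube}
(a+b)^3=a^3+b^3+[a,[a,b]]+[b,[b,a]].
\end{equation}
Give $k[x,y]/(x^3,y^3)$ the Poisson bracket $[f,g]=f_xg_y-f_yg_x$. Let $P$ be the
span of all monomials except $x^2y^2$. We name them as follows, with indices in
$\ZZ/6$:
\[
z=1,\qquad h=xy,\qquad (r_0,r_1,r_2,r_3,r_4,r_5)=(x,\ y,\ y^2,\ xy^2,\ x^2y,\ x^2).
\]
Then $z$ is central, and the other brackets are
\begin{equation}\label{eq:table}
\begin{gathered}
{}[h,r_i]=(-1)^{i+1}r_i,\qquad [r_i,r_{i+2}]=-r_{i+1},\qquad
[r_i,r_{i+3}]=(-1)^{i+1}h,\\
[r_0,r_1]=z,\qquad [r_i,r_{i+1}]=0\quad(i\ne0).
\end{gathered}
\end{equation}
So $P$ is a perfect Lie algebra of dimension $8$. The operator $(\ad x^iy^j)^3$
shifts bidegrees by $(3i-3,3j-3)$, so it is zero unless $i=j=1$. Also
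$(\ad h)^3=\ad h$. Hence there is a $p$-map with
\[
z^{[3]}=0,\qquad r_i^{[3]}=0,\qquad h^{[3]}=h.
\]
By \eqref{eq:table}, the assignment
\begin{equation}\label{eq:psl}
h\mapsto E_{11}-E_{22},\qquad
(r_0,\dots,r_5)\mapsto(E_{12},\,-E_{13},\,E_{23},\,-E_{21},\,E_{31},\,-E_{32})
\end{equation}
is an isomorphism of restricted Lie algebras from $P/kz$ to $\psl_3=\fsl_3/kI$.

Define $\chi\in P^*$ by $\chi(z)=\chi(r_2)=1$, and let it vanish on the other
basis vectors. In the algebra $A$ we then have
\[
z=1,\qquad h^3=h,\qquad r_2^3=1,\qquad r_i^3=0\quad(i\ne2).
\]

For $s\in k$ the substitution $x\mapsto x+sy^2$, $y\mapsto y$ preserves the
Poisson bracket. It gives an automorphism $\theta(s)$ of the Lie algebra $P$,
with
\begin{equation}\label{eq:theta}
r_0\mapsto r_0+sr_2,\qquad r_5\mapsto r_5-sr_3,
\end{equation}
and with the other basis vectors fixed. By \eqref{eq:cube} and \eqref{eq:table},
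in $A$ we have
\[
(r_0+sr_2)^3=s^3-s,\qquad (r_5-sr_3)^3=0.
\]
Therefore $\theta(s)$ induces an automorphism of $A$ for each $s\in\FF_3$.

\begin{proposition}\label{prop:three}
The algebra $u_\chi(P)$ has exactly four simple modules up to isomorphism. Their
dimensions are $9$, $9$, $9$ and $27$.
\end{proposition}

\begin{proof}
\step{1} The span $\fp$ of $h,r_0,r_3,r_4,r_5$ is a restricted subalgebra on
which $\chi$ vanishes. Let $M_0=\Ind_\fp k$, with generator $v$. It has the basis
$r_1^ir_2^jv$, where $0\le i\le2$ and $j\in\ZZ/3$. The element $r_2$ commutes
with $r_1$ and $r_3$, and $[r_3,r_1]=r_2$. Hence
\[
h\cdot r_1^ir_2^jv=(i-j)\,r_1^ir_2^jv,\qquad
r_3\cdot r_1^ir_2^jv=i\,r_1^{i-1}r_2^{j+1}v .
\]
The kernel of $r_3$ is thus spanned by $v$, $r_2v$ and $r_2^2v$, and $h$ has
distinct eigenvalues on these three vectors. A nonzero submodule meets the kernel
of the nilpotent operator $r_3$, so it contains some $r_2^jv$. Since $r_2^3=1$,
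it contains $v$. Hence $M_0$ is simple.

\step{2} For $s\in\FF_3$ let $M_s$ be the space $M_0$ on which $a\in A$ acts as
$\theta(s)(a)$. This is a simple module. As $\theta(s)$ fixes $h$ and $r_3$, the
common kernel of $h$ and $r_3$ in $M_s$ is the line $kv$. On this line $r_0$ acts
as $sr_2$, and $r_2v\ne0$. So $s$ is determined by the isomorphism class of
$M_s$.

\step{3} Grade $P$ by $\deg x^iy^j=3-2i-j$. Then $\deg z=3$, and $\fb=P_{\le0}$
is spanned by $h$, of degree $0$, and by $r_3,r_4,r_5$, of negative degree. For
$\lambda\in\FF_3$ let $Z(\lambda)=\Ind_\fb k_\lambda$, where $h$ acts on
$k_\lambda$ as $\lambda$. This module has dimension $27$.

Under \eqref{eq:psl}, the subalgebra $\fb$ is the image of the lower triangular
matrices, and $h$ is the image of both $E_{11}-E_{22}$ and $E_{22}-E_{33}$. So
$\lambda=1$ is the weight $\rho$. By Lemma~\ref{lem:deg} and the simplicity of
the Steinberg module, $Z(1)$ is simple. We now have four distinct simple modules.

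\step{4} The subalgebra $P_{<0}$ acts nilpotently on every $A$-module, so every
simple module is a quotient of some $Z(\lambda)$. In $M_0$ the vectors $v$ and
$r_2v$ are killed by $r_3$ and $r_5$, because $[r_3,r_2]=0$ and $[r_5,r_2]=h$.
By \eqref{eq:theta} the same holds in each $M_s$. They are then killed by
$r_4=[r_5,r_3]$ too, and their weights are $0$ and $-1$. So $Z(0)$ and $Z(-1)$
map onto each $M_s$. The $M_s$ are simple and pairwise non-isomorphic, so $Z(0)$
and $Z(-1)$ map onto their direct sum. Comparing dimensions,
\[
Z(0)\simeq Z(-1)\simeq\bigoplus_{s\in\FF_3}M_s .
\]
Hence there is no further simple module.
\end{proof}

\section{A central extension of type \texorpdfstring{$D_4$}{D4} in characteristic two}
\label{sec:two}

Let $p=2$. Consider the root system of type $D_4$, with $(\beta,\beta)=2$ for all
roots $\beta$. Let $\alpha_0,\dots,\alpha_3$ be the simple roots, $\alpha_0$
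being the central node. The Lie algebra of the simply connected group has
Chevalley basis $e_\beta$, $h_{\alpha_i}$. Its centre is spanned by
$h_{\alpha_1}+h_{\alpha_2}$ and $h_{\alpha_1}+h_{\alpha_3}$.

Let $\fs$ be the quotient by the centre, of dimension $26$. The image $\ft$ of the
standard torus has basis $h_0,h_1$, where $h_0$ is the image of $h_{\alpha_0}$
and $h_1$ is the common image of $h_{\alpha_1},h_{\alpha_2},h_{\alpha_3}$. The
roots $\alpha_1,\alpha_2,\alpha_3$ agree on $\ft$, and
\[
\alpha_0(h_0)=\alpha_1(h_1)=0,\qquad \alpha_0(h_1)=\alpha_1(h_0)=1 .
\]
For $\beta+\gamma\ne0$, the bracket $[e_\beta,e_\gamma]$ is $e_{\beta+\gamma}$ if
$\beta+\gamma$ is a root, and zero otherwise.

\subsection*{Construction of the extension}
Let $\delta$ be a vector of the root lattice with $(\delta,\delta)=4$. In the
usual coordinates $\delta$ is $\pm2\varepsilon_i$ or $(\pm1,\pm1,\pm1,\pm1)$. So
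$(\delta,\beta)\in\{0,\pm2\}$ for every root $\beta$, and $\delta-\beta$ is a
root exactly when $(\delta,\beta)=2$. Such vectors are the \emph{degenerate sums}
of \cite{vdK}. Define an alternating form $b_\delta$ on $\fs$ by
\[
b_\delta(\ft,\fs)=0,\qquad
b_\delta(e_\beta,e_\gamma)=
\begin{cases}1&\text{if }\beta+\gamma=\delta,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:cocycle}
The form $b_\delta$ is a $2$-cocycle, and $b_\delta(e_\beta,[e_\beta,\fs])=0$ for
every root $\beta$.
\end{lemma}

\begin{proof}
We evaluate the cyclic sum of $b_\delta([\cdot,\cdot],\cdot)$ on basis vectors.
It vanishes if two of them lie in $\ft$. On $(t,e_\beta,e_\gamma)$ with
$t\in\ft$ it equals $\delta(t)b_\delta(e_\beta,e_\gamma)$, and $\delta(t)=0$. On
$(e_\alpha,e_\beta,e_\gamma)$ it vanishes unless $\alpha+\beta+\gamma=\delta$. In
that case it counts those of $\alpha,\beta,\gamma$ whose product with $\delta$ is
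$2$. The three products lie in $\{0,\pm2\}$ and add up to $4$, so exactly two of
them equal $2$. Hence the sum is zero in $k$.

The second assertion could fail only if $\delta-2\beta$ were a root. But its
squared length is $12-4(\delta,\beta)$, which is not $2$.
\end{proof}

We use the two vectors
\[
\delta=\alpha_1+\alpha_3,\qquad \delta'=2\alpha_0+\alpha_2+\alpha_3 .
\]
Let $D=\fs\oplus kz$ be the central extension with bracket
$[x,y]_\fs+(b_\delta+b_{\delta'})(x,y)z$. By Lemma~\ref{lem:cocycle} we have
$(\ad e_\beta)^2=0$ in $D$, and clearly $(\ad h_i)^2=\ad h_i$. So $D$ has a
$p$-map with
\[
z^{[2]}=0,\qquad e_\beta^{[2]}=0,\qquad h_i^{[2]}=h_i .
\]
Define $\chi\in D^*$ by
$\chi(z)=\chi(e_{\alpha_1})=\chi(e_{\alpha_0+\alpha_2})=1$, and let it vanish on
the other basis vectors. As before $A=u_\chi(D)/(z-1)$.

For $u=(u_1,u_2)\in k^2$, set $u_3=1$ and
\[
f_u=\sum_{a=1}^3u_ae_{\alpha_a},\qquad
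f'_u=\sum_{a=1}^3u_ae_{\alpha_0+\alpha_a}.
\]
In $A$ we have
\begin{equation}\label{eq:AS}
f_u^2=u_1^2+u_1,\qquad (f'_u)^2=u_2^2+u_2,\qquad [f_u,f'_u]=0 .
\end{equation}
The last equality holds already in $D$, because each term
$u_au_be_{\alpha_0+\alpha_a+\alpha_b}$ with $a\neq b$ occurs twice.

Let $\fb$ be the span of $\ft$ and the negative root vectors, and put
\[
\fq=\fb\oplus ke_{\alpha_0},\qquad \fp_u=\fq\oplus kf_u\oplus kf'_u .
\]
These are subalgebras of $D$. To see this, grade $D$ by the sum of the
coefficients of $\alpha_1,\alpha_2,\alpha_3$, with $z$ in degree $2$. Then $\fq$
is the part of degree at most $0$. The commuting elements $f_u,f'_u$ have degree
$1$, and their span is stable under $\ft$ and $e_{\pm\alpha_0}$.

For $u\in\FF_2^2$ the squares in \eqref{eq:AS} vanish. So we can form the four
modules
\[
M_u=\Ind_{\fp_u}k\qquad(u\in\FF_2^2),
\]
with generators $v_u$. Since $\dim\fp_u=17$, they have dimension $2^9$.

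\subsection*{The four small modules}
The proof of the next lemma is a variant of the Kazhdan filtration argument used
for finite $W$-algebras; compare \cite{Pre} and S. Skryabin's appendix to it.

\begin{lemma}\label{lem:small}
The four modules $M_u$ are simple and pairwise non-isomorphic.
\end{lemma}

\begin{proof}
\step{1} Write $|\beta|$ for the sum of the coefficients of $\alpha_1$ and
$\alpha_2$ in $\beta$. Since $|\delta|=|\delta'|=1$, this defines a grading of
$D$ with $z$ in degree $1$. All degrees in this proof refer to this grading. Note
that $\chi$ vanishes outside degree $1$. The roots of degree $1$ are
\[
\begin{aligned}
\beta_1&=\alpha_1,&\quad \beta_3&=\alpha_0+\alpha_1,&\quad
\beta_5&=\alpha_0+\alpha_1+\alpha_3,\\
\beta_2&=\alpha_0+\alpha_2,& \beta_4&=\alpha_2,&
\beta_6&=\alpha_0+\alpha_2+\alpha_3,
\end{aligned}
\]
and those of degree $2$ are
\[
\beta_7=\alpha_0+\alpha_1+\alpha_2,\qquad \beta_8=\beta_7+\alpha_3,\qquad
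\beta_9=\beta_8+\alpha_0 .
\]
The vectors $e_{\beta_i}$ span a restricted subalgebra $\fn$, complementary to
$\fp_u\oplus kz$ for every $u$. Hence $M=M_u$ is free of rank one over
$u_\chi(\fn)$, with basis $v=v_u$.

Put $x_i=e_{\beta_i}-\chi(e_{\beta_i})\in A$, and give $x_i$ the \emph{order}
$2|\beta_i|-1$. Then $x_i^2=0$. A nonzero commutator $[x_i,x_j]$ occurs only when
$x_i$ and $x_j$ have order $1$, and it is then some $x_l$ of order $3$.

Let $F^m\subseteq M$ be the span of the vectors $x_{i_1}\cdots x_{i_r}v$ of total
order at least $m$. Thus $F^m=M$ for $m\le0$. Reordering a product creates only
terms of larger order. So $F^m$ is spanned by those of its generators with
$i_1<\dots<i_r$, it is zero for large $m$, and
\[
\gr M=k[\xi_1,\dots,\xi_9]/(\xi_1^2,\dots,\xi_9^2),
\]
where $x_i$ acts as multiplication by $\xi_i$. Write
$\partial_i=\partial/\partial\xi_i$.

\step{2} Let $y\in D$ be homogeneous of degree $d$. We claim that $y-\chi(y)$
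maps $F^m$ into $F^{m+2d-1}$. We also claim that for $d\le0$ the induced operator
on $\gr M$ is
\[
\sigma(y)=\sum_{i=1}^9\chi([y,e_{\beta_i}])\,\partial_i .
\]
For $d\ge1$, the element $y-\chi(y)$ of $A$ is a combination of the $x_i$ of
order $2d-1$, and the claim is clear.

For $d\le0$ we have $\chi(y)=0$. We check both claims on monomials, by induction
on their length, for all $y$ at once. For the monomial $v$ we have
$yv\in M=F^{2d}$, in agreement with $\sigma(y)1=0$. Now let $w$ be a monomial of
order $m$, and put $y'=[y,e_{\beta_i}]$. Then
\[
yx_iw=x_iyw+(y'-\chi(y'))w+\chi(y')w .
\]
We must compute this in $F^n/F^{n+1}$, where $n=m+2|\beta_i|+2d-2$. By induction
the first term lies in $F^n$ and has class $\xi_i\,\sigma(y)(\gr w)$. The second
term lies in $F^{n+1}$, because $y'$ has degree $d+|\beta_i|$. The third term
vanishes unless $d+|\beta_i|=1$, and in that case $n=m$. So the class of $yx_iw$
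is given by the Leibniz rule for $\sigma(y)$, which proves the claims.

\step{3} We have $\chi([t,e_{\beta_i}])=\beta_i(t)\chi(e_{\beta_i})$ for
$t\in\ft$. Moreover $\chi([e_\gamma,e_{\beta_i}])$ is $1$ if $\gamma+\beta_i$ is
one of $\alpha_1$, $\alpha_0+\alpha_2$, $\delta$, $\delta'$, and is zero
otherwise. For nine homogeneous elements of $\fq$ this gives
\[
\begin{aligned}
\sigma(h_0)&=\partial_1+\partial_2,&\quad
\sigma(e_{-\alpha_0})&=\partial_3+\partial_5,&\quad
\sigma(e_{-\alpha_1})&=\partial_7+\partial_9,\\
\sigma(h_1)&=\partial_2,&
\sigma(e_{\alpha_0})&=\partial_4+\partial_6,&
\sigma(e_{-\beta_6})&=\partial_8,\\
\sigma(e_{-\alpha_0-\alpha_3})&=\partial_5,&
\sigma(e_{-\alpha_3})&=\partial_6,&
\sigma(e_{-\beta_5})&=\partial_9 .
\end{aligned}
\]
These operators span the same space as $\partial_1,\dots,\partial_9$, so their
common kernel consists of the constants. Hence, if $w\in F^m\setminus F^{m+1}$
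with $m>0$, there is $y\in\fq$ such that $yw\notin F^m$.

\step{4} By Step 3, every nonzero submodule contains a vector outside $F^1$. Up
to a scalar this vector is $(1+a)v$, where $a$ lies in the nilpotent ideal of
$u_\chi(\fn)$ generated by the $x_i$. So it generates $M$, and $M$ is simple.

Step 3 also shows that no nonzero vector of $F^1$ is killed by $\fq$. As $F^1$
has codimension one, the space of $\fq$-invariants in $M_u$ is $kv_u$. An
isomorphism $M_u\to M_{u'}$ must therefore send $v_u$ to a multiple of $v_{u'}$.
Then $v_{u'}$ is killed by $f_u-f_{u'}$, which belongs to $\fn$. By freeness
$f_u=f_{u'}$, that is, $u=u'$.
\end{proof}

\begin{proposition}\label{prop:two}
The algebra $u_\chi(D)$ has exactly five simple modules up to isomorphism. Four
have dimension $2^9$, and one has dimension $2^{12}$.
\end{proposition}

\begin{proof}
The restricted characters of $\ft$ are $0$, $\alpha_0$, $\alpha_3$ and $\rho$.
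The negative root vectors span a subalgebra that acts nilpotently on every
$A$-module. So every simple module is a quotient of one of the four modules
$Z(\lambda)=\Ind_\fb k_\lambda$, which have dimension $2^{12}$.

Give $\alpha_1$ degree $3$ and the other simple roots degree $1$. Then $\delta$
and $\delta'$ both have degree $4$, so we get a grading of $D$ with $\deg z=4$
and $D_{\le0}=\fb$. By Lemma~\ref{lem:deg} and the simplicity of the Steinberg
module, $Z(\rho)$ is simple. Together with Lemma~\ref{lem:small} this gives five
distinct simple modules.

It remains to show that all composition factors of the other three modules
$Z(\lambda)$ are among the $M_u$. Let $i\in\{0,3\}$ and
$\lambda\in\{0,\alpha_i\}$. Then $\chi$ vanishes on the restricted subalgebra
$\fb\oplus ke_{\alpha_i}$, and $\lambda(h_{\alpha_i})=0$. The two-dimensional
module induced from $k_\lambda$ to this subalgebra therefore has composition
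factors $k$ and $k_{\alpha_i}$. By exactness of induction, $Z(0)$, $Z(\alpha_0)$
and $Z(\alpha_3)$ have the same composition factors, namely those of
$\Ind_\fq k\oplus\Ind_\fq k_{\alpha_0}$. Both summands have dimension
$2^{11}=4\cdot2^9$.

The module $\Ind_\fq k$ maps onto each $M_u$, so it is their direct sum. Now let
$w$ be the generator of $\Ind_\fq k_{\alpha_0}$, and consider the nonzero vector
$f_uf'_uw$. It has weight zero. It is killed by $f_u$ and by $e_{\pm\alpha_0}$,
by \eqref{eq:AS} and the relations
\[
[e_{\alpha_0},f_u]=f'_u,\qquad [e_{-\alpha_0},f'_u]=f_u,\qquad
[e_{\alpha_0},f'_u]=[e_{-\alpha_0},f_u]=0 .
\]
For $a=1,2,3$ we have
\[
e_{-\alpha_a}f_uf'_uw=u_a\,h_1f'_uw+u_a\,f_ue_{\alpha_0}w=0,
\]
because $f'_uw$ has weight $\alpha_1$ and $\alpha_1(h_1)=0$. These elements and
$\ft$ generate $\fp_u$, so $M_u$ embeds in $\Ind_\fq k_{\alpha_0}$. Comparing
dimensions, this module too is the direct sum of the $M_u$.
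\end{proof}

\section{The main result}

\begin{theorem}\label{thm:main}
The inequality $\ell(\fg,\chi)\le p^{\mt(\fg)}$ fails over every algebraically
closed field of characteristic $2$ or $3$. More precisely, with $\chi$ as in
Sections \ref{sec:three} and \ref{sec:two}:
\begin{enumerate}[\upshape (1)]
\item If $p=3$, then $\mt(P)=1$ and $\ell(P,\chi)=4$.
\item If $p=2$, then $\mt(D)=2$ and $\ell(D,\chi)=5$.
\item There are restricted Lie algebras $P'$ and $D'$, with the same underlying
Lie algebras as $P$ and $D$, such that
\[
\mt(P')=2,\quad\ell(P',0)=11,\qquad\quad \mt(D')=3,\quad\ell(D',0)=9 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The numbers of simple modules in (1) and (2) are given by Propositions
\ref{prop:three} and \ref{prop:two}. Since $z^{[p]}=0$, a torus of $P$ or of $D$
meets $kz$ trivially, so it embeds in $\psl_3$ or in $\fs$. By
Lemma~\ref{lem:rank} we have $\mt(\psl_3)=1$ and $\mt(\fs)=2$. These values are
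attained by the tori $kh\subset P$ and $\ft\subset D$.

For (3) we change the $p$-map on some basis vectors, and keep it on the others.
In $P'$ and $D'$ respectively we set
\[
z^{[3]}=r_2^{[3]}=z,\qquad\quad
z^{[2]}=e_{\alpha_1}^{[2]}=e_{\alpha_0+\alpha_2}^{[2]}=z .
\]
This is allowed because $z$ is central. The restricted quotients by $kz$ do not
change, so $\mt(P')\le2$ and $\mt(D')\le3$. The tori $kh\oplus kz$ and
$\ft\oplus kz$ give equality.

In both restricted enveloping algebras $z^p=z$. So each is the product of its
quotients by $z-a$, for $a\in\FF_p$. For $a=0$ the quotient is $u_0(\psl_3)$ or
$u_0(\fs)$, which has $3$ or $4$ simple modules respectively, by
Lemma~\ref{lem:hw}. For $a=1$ the quotient has the defining relations of the
corresponding algebra $A$. When $p=3$, the map $x^iy^j\mapsto(-1)^{j+1}x^iy^j$ is
an automorphism of $P'$ sending $z$ to $-z$, so the quotient for $a=-1$ is also
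isomorphic to $A$. Hence $\ell(P',0)=3+4+4$ and $\ell(D',0)=4+5$.
\end{proof}

\begin{corollary}
Let $p\in\{2,3\}$. There is no polynomial $F$ such that
$\ell(\fg,\chi)\le F(\dim\fg)\,p^{\mt(\fg)}$ for all $\fg$ and $\chi$. This
remains true if we consider only $\chi=0$.
\end{corollary}

\begin{proof}
A reduced enveloping algebra of a direct sum is the tensor product of those of
the summands, so $\ell$ is multiplicative. A torus of a direct sum lies in the
sum of its projections, so $\mt$ is additive. For the direct sums of $n$ copies
of $P$, $D$, $P'$ and $D'$, the ratios $\ell/p^{\mt}$ are therefore
\[
(4/3)^n,\qquad(5/4)^n,\qquad(11/9)^n,\qquad(9/8)^n,
\]
while the dimensions are linear in $n$.
\end{proof}

\section{The case of an algebraic group}

One might hope that $(*)$ survives for Lie algebras of algebraic groups. We show
that it does not. In this section $p=3$.

We use the following case of van der Kallen's existence theorem (\cite{vdK}):
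there are a connected linear algebraic group $G^*$ and a surjective homomorphism
$G^*\to\SL_3$ whose differential $L=\Lie G^*\to\fsl_3$ is the universal central
extension of $\fsl_3$.

\begin{theorem}\label{thm:group}
Give $L=\Lie G^*$ its natural $p$-map. Then $\mt(L)=2$, and there is
$\psi\in L^*$ with $\ell(L,\psi)\ge10$.
\end{theorem}

Both $P$ and $\fsl_3$ are quotients of $L$. We shall twist four simple
$P$-modules and six simple $\fsl_3$-modules by automorphisms of the Lie algebra
$L$, so that all ten acquire the same $p$-character. The automorphisms come from
the exceptional automorphisms of $\psl_3$ (see \cite{Ste}).

\begin{proof}
\step{1} We first describe $L$. Since $\fsl_3$ is a perfect central extension of
$\psl_3$, the algebra $L$ is also the universal central extension of $\psl_3$.
So automorphisms of $\psl_3$ lift uniquely to $L$. There is also a homomorphism
$L\to P$ over $\psl_3$, which is surjective because $P$ is perfect.

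Identify $\psl_3$ with $P/kz$ by \eqref{eq:psl}. The element $h$ acts on $L$, and
kills the centre. So each $r_i$ has a unique lift to $L$ that is an eigenvector
of $h$. We call it $r_i$ again. It maps to $r_i$ in $P$, and to the matrix given
by \eqref{eq:psl} in $\fsl_3$. By uniqueness, $[r_i,r_{i+2}]=-r_{i+1}$ holds in
$L$. Put
\[
z_i=[r_i,r_{i+1}],\qquad t_i=[r_i,r_{i+3}],\qquad c=t_0+t_1 .
\]
Then $t_{i+3}=-t_i$. The Jacobi identity for $r_i,r_{i+2},r_{i+4}$ gives
$t_{i+1}=t_i+t_{i+2}$, and therefore
\begin{equation}\label{eq:c}
t_i+t_{i+1}=(-1)^ic .
\end{equation}
In $\fsl_3$ the images of $z_i$, $t_0$ and $c$ are $0$, $E_{22}-E_{11}$ and $I$.
In particular the $z_i$ and $c$ are central in $L$. As $L$ is perfect, it is
spanned by the $r_i$, the $z_i$, $t_0$ and $c$. The kernel of $L\to\fsl_3$ is
thus spanned by the $z_i$.

Take a maximal torus of $G^*$ that maps onto the diagonal torus. It acts on $L$,
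preserving the $p$-map and commuting with $h$. So $r_i$ is a weight vector, whose
weight is a root $\gamma_i$ of $\SL_3$. The element $z_i$ has weight
$\gamma_i+\gamma_{i+1}$, and $t_0$ and $c$ have weight zero. The squared lengths
of these weights are $2$, $6$ and $0$, so three times a nonzero weight is never a
weight. Also, the zero weight space embeds in $\fsl_3$. It follows that
\begin{equation}\label{eq:pmapL}
r_i^{[3]}=z_i^{[3]}=0,\qquad t_0^{[3]}=t_0,\qquad c^{[3]}=c .
\end{equation}
Every torus of $L$ therefore embeds in $\fsl_3$, and $\mt(L)=2$.

\step{2} Call a simple $L$-module \emph{admissible} if $t_0^3=t_0$ and $c^3=c$ on
it. On such a module the central elements $z_i$, $r_i^3$ and $c$ act as scalars
$\zeta_i$, $\kappa_i$ and $\varepsilon$. By \eqref{eq:pmapL}, two admissible
modules with the same $\zeta=(\zeta_0,\dots,\zeta_5)$ and
$\kappa=(\kappa_0,\dots,\kappa_5)$ have the same $p$-character.

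By \eqref{eq:table}, the rotation $r_i\mapsto r_{i+1}$, $h\mapsto-h$ is an
automorphism of $\psl_3$. We conjugate \eqref{eq:theta} by its powers and lift to
$L$. This gives automorphisms $\theta_j(s)$ of the Lie algebra $L$ that commute
with $h$. They act by
\[
r_j\mapsto r_j+sr_{j+2},\qquad r_{j+5}\mapsto r_{j+5}-sr_{j+3},
\]
and fix the other $r_i$. They send $t_j$ to $t_j+sz_{j+2}$ and fix $t_{j+1}$.

Take an admissible module with $\zeta_{j+2}=0$, and twist it by letting $x\in L$
act as $\theta_j(s)(x)$. All the $t_i$ act as before. So the new module is
admissible, with the same $\varepsilon$. By \eqref{eq:cube} and \eqref{eq:c}, its
scalars are
\begin{equation}\label{eq:twist}
\begin{aligned}
\zeta'_j&=\zeta_j-s\zeta_{j+1},&\qquad
\kappa'_j&=\kappa_j+s^3\kappa_{j+2}-s\zeta_j-s^2\zeta_{j+1},\\
\zeta'_{j+4}&=\zeta_{j+4}+s\zeta_{j+3},&
\kappa'_{j+5}&=\kappa_{j+5}-s^3\kappa_{j+3}+s\zeta_{j+4}-s^2\zeta_{j+3},\\
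\zeta'_{j+5}&=\zeta_{j+5}-(-1)^js\varepsilon,
\end{aligned}
\end{equation}
and the remaining ones do not change.

\step{3} The four modules of Proposition~\ref{prop:three} are admissible
$L$-modules, with $\varepsilon=0$, $\zeta=(1,0,0,0,0,0)$ and
$\kappa=(0,0,1,0,0,0)$. Twist them by $\theta_5(1)$. By \eqref{eq:twist} we
obtain four non-isomorphic admissible modules with $\varepsilon=0$ and
\begin{equation}\label{eq:target}
\zeta=(1,0,0,0,0,-1),\qquad\kappa=(0,0,1,0,-1,-1).
\end{equation}

\step{4} Let $\varepsilon=\pm1$, and consider the linear form
$\chi_\varepsilon(x)=\tr(B_\varepsilon x)$ on $\fsl_3$, where
\[
B_\varepsilon=\begin{pmatrix}0&0&-1\\-\varepsilon&0&1\\0&1&0\end{pmatrix}.
\]
It vanishes on the diagonal matrices. The characteristic polynomial
$T^3-T-\varepsilon$ of $B_\varepsilon$ is separable. So $\chi_\varepsilon$ is
conjugate under $\SL_3$ to a form that vanishes on all root vectors and on $I$.
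By Lemma~\ref{lem:hw} there are nine simple modules with $p$-character
$\chi_\varepsilon$, and $I$ acts as $\varepsilon$ on three of them.

As $L$-modules these three are admissible, with $\zeta=0$ and
$\kappa=(-\varepsilon,0,1,0,-1,-1)$. After a twist by $\theta_0(\varepsilon)$,
the formulas \eqref{eq:twist} give
\[
\zeta=(0,0,0,0,0,-1),\qquad\kappa=(0,0,1,0,-1,-1).
\]
A further twist by $\theta_1(\varepsilon)$ changes $\zeta_0$ to
$\varepsilon^2=1$. It adds $-\varepsilon\kappa_4+\varepsilon\zeta_5=0$ to
$\kappa_0$, and leaves the other scalars unchanged. So we reach
\eqref{eq:target} again.

We have found four simple modules on which $c$ acts as $0$, three on which it
acts as $1$, and three on which it acts as $-1$. They are pairwise
non-isomorphic, and all ten have the $p$-character determined by
\eqref{eq:target}.
\end{proof}

\appendix
\section{Tori in a Chevalley algebra modulo its centre}

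The following fact is known. We include a proof for completeness.

\begin{lemma}\label{lem:rank}
Let $G$ be simply connected, either of type $A_2$ with $p=3$ or of type $D_4$
with $p=2$. Let $\fs$ be the quotient of $\Lie G$ by its centre. Then
$\mt(\fs)=1$ in the first case and $\mt(\fs)=2$ in the second.
\end{lemma}

\begin{proof}
Let $\ft\subset\fs$ be the image of the Lie algebra of a maximal torus of $G$. It
is a torus of dimension $m$, where $m=1$ or $m=2$ respectively. No root vanishes
on $\ft$, so we can choose $t\in\ft$ on which all roots are nonzero. The
differential of the action map $G\times\ft\to\fs$ at $(1,t)$ has image
$[\fs,t]+\ft=\fs$. Hence $G\cdot\ft$ is dense in $\fs$.

The set of $x\in\fs$ for which $x,x^{[p]},\dots,x^{[p]^m}$ are linearly dependent
is closed and contains $G\cdot\ft$. So it is all of $\fs$. Suppose that
$t_0,\dots,t_m$ were linearly independent commuting elements with
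$t_i^{[p]}=t_i$. Choose $a_0,\dots,a_m\in k$ linearly independent over $\FF_p$.
The Moore determinant $\det(a_i^{p^j})$ is nonzero, so $x=\sum a_it_i$ lies
outside that set, a contradiction.
\end{proof}

\end{document}
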